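\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complex interpolation at the endpoint $L^\infty$]{Complex interpolation of Copson, Sobolev and Hardy spaces at the endpoint $L^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the formula $[L^q,L^\infty]_\theta=L^p$ survives in subspaces defined by singular integrals. For every Calder\'on--Zygmund projection, the complex interpolation space between its ranges in $L^q$ and $L^\infty$ contains its range in the Lorentz space $L^{p,s}$, where $1/s=1/p+\theta/2$. For Sobolev spaces and divergence-free fields on $\R^d$, $d\ge2$, and for Hardy spaces in the ball of $\C^n$, $n\ge2$, we show that $L^{p,s}$ is the largest symmetric space with this property. This gives the optimal positive result in P.~W.~Jones's problem on $[W^{m,1},W^{m,\infty}]_\theta$, a space which Curc\u a showed to differ from $W^{m,p}$. The exponent $s$ is the one that arises in the interpolation of quadratic Copson spaces.
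\end{abstract}

\maketitle

\section{Definitions and known facts}

Scalars are complex. We write $|F|$ for the measure of a set $F$, $\chi_F$ for its indicator, and $\hookrightarrow$ for a continuous embedding. The symbols $\lesssim$ and $\approx$ denote estimates up to constants. The nonincreasing rearrangement of $f$ is $f^*(t)=\inf\{\lambda: |\{|f|>\lambda\}|\le t\}$, and $f^{**}(t)=t^{-1}\int_0^tf^*$.

A \emph{symmetric space} $E$ on $I=(0,\infty)$ or $I=(0,1)$ is a Banach ideal space whose norm depends only on $f^*$. For functions on another nonatomic measure space of total mass $|I|$ we put $\|f\|_E=\|f^*\|_E$. The dilation $\sigma_uf(t)=f(t/u)$ has norm at most $\max(1,u)$ on $E$. For $1<p,s<\infty$ the \emph{Lorentz space} $L^{p,s}$ carries the norm
\[
\|f\|_{p,s}=\Big(\int_I\big(t^{1/p}f^{**}(t)\big)^s\,\frac{dt}t\Big)^{1/s},
\]
and replacing $f^{**}$ by $f^*$ gives an equivalent quantity. Calder\'on's lower and upper complex methods are denoted by $[\cdot,\cdot]_\theta$ and $[\cdot,\cdot]^\theta$. The first space always embeds in the second. For these notions see \cite{BS88,BL76,KPS82}.

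The following parameters are fixed in the whole paper:
\begin{equation}\label{par}
1\le q<\infty,\qquad 0<\theta<1,\qquad \frac1p=\frac{1-\theta}q,\qquad \frac1s=\frac1p+\frac\theta2 .
\end{equation}
Note that $1<s<p<\infty$.

Let $Cf(t)=t^{-1}\int_0^tf(u)\,du$ and $C^*f(t)=\int_{I\cap(t,\infty)}f(u)\,du/u$. The \emph{Ces\`aro space} $CE$ and the \emph{Copson space} $C^*E$ are defined by the conditions $C|f|\in E$ and $C^*|f|\in E$. Le\'snik and Maligranda \cite[Theorems 5 and 6]{LM16} proved that $E\mapsto CE$ commutes with the real and the complex method when the relevant operators are bounded on both endpoint spaces and some further conditions hold. See \cite{KT24} for later developments. Without boundedness the commutation can fail \cite{AM13}, and \cite[Problem 2]{LM16} asks what the complex method then produces.

We study this endpoint question for three classical constructions $E\mapsto\A E$ whose values are not lattices.
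\begin{itemize}
\item[(S)] The \emph{Sobolev space} $\A E=W^mE$ on $\R^d$, with $d\ge2$ and $m\ge1$. It consists of all $g$ such that $Jg=(\partial^\alpha g)_{|\alpha|\le m}$ belongs to $E$.
\item[(D)] The space $\A E$ of \emph{divergence-free fields} $g:\R^d\to\C^d$, $d\ge2$, which belong to $E$.
\item[(H)] The \emph{Hardy space} $\A E$ of those $g\in H^1$ of the unit ball of $\C^n$, $n\ge2$, whose boundary values on the sphere $\Sph$ belong to $E$. Here $\Sph$ has its invariant probability measure and $I=(0,1)$.
\end{itemize}
In cases (D) and (H) we put $Jg=g$. In all cases $\|g\|_{\A E}=\|Jg\|_E$, and we abbreviate $\A^r=\A L^r$. The embedding $[\A^q,\A^\infty]_\theta\hookrightarrow\A^p$ is immediate.

For Hardy spaces in one variable this embedding is an equality, by a theorem of Jones \cite{Jo83}. Jones \cite{Jo84} asked about the corresponding equality for Sobolev spaces. The main known results are the following.

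\medskip
\noindent{\bf Theorem A.} {\it Let $d\ge2$ and $m\ge1$.
\begin{itemize}
\item[(i)] {\rm(DeVore--Scherer \cite{DS79})} $K(t,g;W^{m,1},W^{m,\infty})\approx\int_0^t(Jg)^*(u)\,du$.
\item[(ii)] {\rm(Milman \cite{Mi83})} If $1<r<\infty$ and $1/r_\theta=1-\theta+\theta/r$, then $[W^{m,1},W^{m,r}]_\theta=W^{m,r_\theta}$.
\item[(iii)] {\rm(Curc\u a \cite{Cu24})} The equality in {\rm(ii)} is false for $r=\infty$.
\end{itemize}}
\medskip

Thus the real method commutes with $W^m$ up to the endpoint and the complex method does not. Part (i) and the general embedding $(\cdot,\cdot)_{\theta,1}\hookrightarrow[\cdot,\cdot]_\theta$ show that $[W^{m,1},W^{m,\infty}]_\theta$ contains $W^mL^{p,1}$, where $1/p=1-\theta$. We are not aware of a larger symmetric space that was known to have this property. We shall prove that, in each of the cases (S), (D) and (H),
\begin{equation}\label{main}
\A E\hookrightarrow[\A^q,\A^\infty]_\theta\quad\text{if and only if}\quad E\hookrightarrow L^{p,s}.
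\end{equation}

The main part of \eqref{main} is the sufficiency, and it holds in a general setting. Let $(X,\rho)$ be a metric space with a Borel regular measure such that, for some $\nu>0$,
\begin{equation}\label{reg}
|B(x,r)|\approx r^\nu\qquad(x\in X,\ r>0).
\end{equation}
Functions on $X$ take values in a fixed finite-dimensional Hilbert space $V$. A \emph{Calder\'on--Zygmund projection} is a bounded operator $P=P^2$ on $L^2$ such that $Pg(x)=\int K(x,y)g(y)\,dy$ for a.e.\ $x\notin\supp g$, where $\|K(x,y)\|\lesssim\rho(x,y)^{-\nu}$ and, for some $0<\gamma\le1$,
\[
\|K(x,y)-K(x',y)\|+\|K(y,x)-K(y,x')\|\lesssim\frac{\rho(x,x')^\gamma}{\rho(x,y)^{\nu+\gamma}}
\]
whenever $2\rho(x,x')\le\rho(x,y)$. Such a $P$ is bounded on $L^r$ for $1<r<\infty$ \cite{CW71}, and hence on $L^{p,s}$. We put
\[
N=P(L^2),\qquad N_{p,s}=P(L^{p,s}),
\]
and for $r\in\{q,\infty\}$ we let $N_r$ be the closure of $N\cap L^r$ in $L^r$. The real interpolation of such subspaces is governed by Bourgain's method \cite{Bo92}; see also \cite{KK13}. Our Theorem \ref{T3} is a counterpart for the complex method. It states that $N_{p,s}\hookrightarrow[N_q,N_\infty]_\theta$.

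In Section 2 we compare the three scales with Copson spaces. This explains the exponent $s$ and proves the necessity in \eqref{main}. Section 3 prepares a product of unitary matrices and some estimates for singular integrals. In Section 4 these are combined to prove Theorem \ref{T3} and then \eqref{main}. In Section 5 we show that $[\A^q,\A^\infty]_\theta$ is not of the form $\A E$, and we state two problems.

\section{Comparison of Copson, Sobolev and Hardy spaces}

Let $Q>1$, $t_0>0$ and $t_k=t_0Q^{-k}$. For $r\in\{1,2\}$ let $C_r^*E$ be the space of sequences $a=(a_k)_{k\ge1}$ for which
\[
\|a\|_{C^*_rE}=\Big\|\Big(\sum_{k\ge1}|a_k|^r\chi_{(0,t_k)}\Big)^{1/r}\Big\|_E<\infty .
\]
If $f=\sum_ka_k\chi_{[t_k,t_{k-1})}$, this quantity is equivalent to $\|(C^*|f|^r)^{1/r}\|_E$. So $C_1^*E$ is a discrete Copson space and $C^*_2E$ is its quadratic version. The operator $C^*$ is unbounded on $L^\infty$, and the next lemma shows the effect of this. No constant in this section depends on $t_0$.

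\begin{lemma}\label{L1}
For $r\in\{1,2\}$ we have $C_r^*L^\infty=\ell^r$ and
\[
\|a\|_{C_r^*L^q}\approx\|(t_k^{1/q}a_k)\|_{\ell^q},\qquad \|a\|_{C_r^*L^{p,s}}\approx\|(t_k^{1/p}a_k)\|_{\ell^s}.
\]
Consequently,
\[
[C_2^*L^q,C_2^*L^\infty]_\theta=[C_2^*L^q,C_2^*L^\infty]^\theta=C_2^*L^{p,s}=C_1^*L^{p,s}.
\]
\end{lemma}

\begin{proof}
The first equality is clear. The function in the definition of the norm is nonincreasing. On $[t_{k+1},t_k)$ its value lies between $|a_k|$ and $\sum_{j\le k}|a_j|$. Since
\[
t_k^{1/p}\sum_{j\le k}|a_j|=\sum_{j\le k}Q^{(j-k)/p}\,t_j^{1/p}|a_j|,
\]
Young's inequality gives the formula for $L^{p,s}$, and $L^q$ is treated in the same way. The last assertion is the interpolation formula for weighted Lebesgue spaces, because $1/s=(1-\theta)/q+\theta/2$. The two methods agree since $\ell^2$ is reflexive \cite[Theorems 4.3.1 and 5.5.3]{BL76}.
\end{proof}

In cases (S) and (D) we take $Q=2$ and an arbitrary $t_0>0$. In case (H) we take $Q=2^{n-1}$ and $t_0=1$. The next proof detects the failure of interpolation on a set of lower dimension. For Sobolev spaces this idea is due to Curc\u a \cite{Cu24}, who works with traces. We use a Cantor family of hyperplanes, which gives the exact exponent also for $q=m=1$.

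\begin{theorem}\label{T1}
In each of the cases {\rm(S), (D), (H)} there are $f_k\in\A^1\cap\A^\infty$ and linear functionals $c_k$ on $\A^q+\A^\infty$, $k\ge1$, such that $c_k(f_j)=\delta_{jk}$ and
\begin{align}
\|(c_k(g))\|_{C_2^*L^r}&\lesssim\|g\|_{\A^r}\qquad(r=q,\infty),\label{down}\\
\Big\|\sum_ka_kf_k\Big\|_{\A E}&\lesssim\|a\|_{C_1^*E}\label{up}
\end{align}
for every symmetric space $E$ and every finitely supported $a$.
\end{theorem}

\begin{proof}
\emph{Cases {\rm(S)} and {\rm(D)}.} In case (D) put $m=1$. Write $x=(x',y)$ with $y=x_d$. Choose $0\le\eta\in C_c^\infty(\R^{d-1})$ whose integer translates add up to $1$. Choose $\zeta\in C_c^\infty(\R^{d-1})$ with $0\le\zeta\le1$ and $\zeta=1$ near $\supp\eta\cup[0,1]^{d-1}$.

Start from $Y_0=[0,t_0)$. Suppose that $Y_{k-1}$ is a finite union of intervals of total length $t_{k-1}$. Take an open set $U_k\supset\overline{Y_{k-1}}$ with $|U_k|\le2t_{k-1}$, and with $U_k\subset U_{k-1}$ if $k>1$. Take $\psi_k\in C_c^\infty(U_k)$ with $0\le\psi_k\le1$ and $\psi_k=1$ near $\overline{Y_{k-1}}$. Next choose a positive integer $n_k$, larger than the previous ones, so large that
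\[
\varphi_k(x)=(2\pi in_k)^{-m}e^{2\pi in_kx_1}\zeta(x')\psi_k(y)
\]
satisfies $|\partial^\alpha\varphi_k|\le2$ for $|\alpha|\le m$. Finally, cut each interval of $Y_{k-1}$ into intervals of length at most $2^{-k}/n_k$, which we call $k$-intervals. Let $Y_k$ be the union of their left halves and $Z_k$ the union of their right halves. Then $|Y_k|=|Z_k|=t_k$, and the sets $Z_k$ are disjoint.

In case (S) put $f_k=\varphi_k$ and $v=\partial_1^mg$. In case (D) put $f_k=(-\partial_d\varphi_k,0,\dots,0,\partial_1\varphi_k)$, and let $v$ be the last component of $g$. Define
\[
v_k(y)=\int v(x',y)\,\eta(x')\,e^{-2\pi in_kx_1}\,dx',\qquad c_k(g)=\frac1{t_k}\int_{Z_k}v_k(y)\,dy .
\]
For $g=f_j$ we have $v=e^{2\pi in_jx_1}\psi_j(y)$ on $\supp\eta\times\R$, so $c_k(f_j)=\delta_{jk}$. The sets $\supp\zeta\times U_k$ decrease, have measure $\lesssim t_k$, and support the uniformly bounded functions $Jf_k$. This gives \eqref{up}. By H\"older's inequality, $t_k|c_k(g)|^q\lesssim\int_{\R^{d-1}\times Z_k}|v|^q$, which gives \eqref{down} for $r=q$.

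Now let $\|g\|_{\A^\infty}\le1$. The numbers $v_k(y)$ are distinct Fourier coefficients of the periodization of $v(\cdot,y)\eta$. Hence $\sum_k|v_k(y)|^2\le1$ for a.e.\ $y$. In both cases $\partial_dv=\sum_{i<d}\partial_iu_i$ for some functions $|u_i|\le1$. Therefore $v_k$ agrees a.e.\ with a function whose Lipschitz constant is $\lesssim n_k$.

For $l\ge k$, the normalized Lebesgue measures of $Z_k$ and of $Y_l$ give the same mass to every $k$-interval. Thus
\[
\Big|c_k(g)-\frac1{t_l}\int_{Y_l}v_k\Big|\lesssim2^{-k},
\]
and so $\sum_{k\le l}|c_k(g)|^2\lesssim1+t_l^{-1}\int_{Y_l}\sum_k|v_k|^2\le2$. Letting $l\to\infty$ proves \eqref{down} for $r=\infty$.

\emph{Case {\rm(H)}.} Put $f_k(z)=z_1^{2^k}$, and let $c_k(g)$ be the coefficient of $\lambda^{2^k}$ in $g(\lambda,0,\dots,0)$. For $r=\infty$, \eqref{down} is Bessel's inequality.

The function $g(z_1,0,\dots,0)$ is an average of rotations of $g$. The coordinate $z_1$ on $\Sph$ has density $\frac{n-1}\pi(1-|\lambda|^2)^{n-2}$ in the unit disc \cite[Section 1.4]{Ru80}. Hence
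\[
\int_{|\lambda|<1}|g(\lambda,0,\dots,0)|^q(1-|\lambda|^2)^{n-2}\,d\lambda\lesssim\|g\|^q_{\A^q},
\]
where $d\lambda$ is area measure. By Cauchy's formula, the part of this integral over $1-2^{-k}<|\lambda|<1-2^{-k-1}$ is $\gtrsim t_k|c_k(g)|^q$. This gives \eqref{down} for $r=q$.

Finally, $t=(1-|z_1|^2)^{n-1}$ is uniformly distributed on $(0,1)$. From $|f_k|\le\exp(-2^{k-1}(1-|z_1|^2))$ we get
\[
|f_k|\le2\sum_{l\ge0}e^{-2^{l-2}}\chi_{(0,Q^lt_k)}(t).
\]
The left side of \eqref{up} is therefore at most $2\sum_le^{-2^{l-2}}Q^l\,\|a\|_{C_1^*E}$.
\end{proof}

\begin{corollary}\label{C1}
In each of the cases {\rm(S), (D), (H)}, if $\A E\hookrightarrow[\A^q,\A^\infty]^\theta$, then $E\hookrightarrow L^{p,s}$.
\end{corollary}

\begin{proof}
Interpolate \eqref{down} by Lemma \ref{L1}, apply the result to $g=\sum a_kf_k$, and use \eqref{up}. This gives $\|a\|_{C_1^*L^{p,s}}\lesssim\|a\|_{C_1^*E}$ for finitely supported $a$.

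For $h=h^*\in E$ put $a_1=h(t_1)$ and $a_k=h(t_k)-h(t_{k-1})$ for $k>1$. The functions $\sum_{k\le l}a_k\chi_{(0,t_k)}$ are bounded by $h$. They increase to a function which is at least $h(Qt)$ for $0<t<t_1$. Hence $\|h\chi_{(0,t_0)}\|_{p,s}\lesssim\|h\|_E$. This finishes case (H). In the other two cases let $t_0\to\infty$.
\end{proof}

\section{Unitary products and singular integrals}

The triangle inequality bounds $\sum_ke^{-i\lambda_kt}\zeta_k$ by $\sum_k|\zeta_k|$. The next lemma obtains a bound in terms of $\sum_k|\zeta_k|^2$ by inserting analytic multipliers which are close to $1$ at the point $\theta$. It is a vector version of the Rudin--Shapiro recursion, which Clunie \cite{Cl65} and Fournier \cite{Fo74} used to prescribe coefficients of bounded analytic functions. It matters here that the $k$th multiplier depends only on the earlier vectors, and does so in a Lipschitz way.

\begin{lemma}\label{L2}
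Let $\lambda_1<\dots<\lambda_l$ satisfy $\lambda_{k+1}-\lambda_k\ge\kappa>0$. To every $\zeta=(\zeta_1,\dots,\zeta_l)\in V^l$ one can assign scalar functions $a_k(z)=a_k(z;\zeta_1,\dots,\zeta_{k-1})$, $1\le k\le l$, with the following properties. Each $a_k$ is a linear combination of the functions $e^{\lambda(1-z)}$, with $\lambda$ in a finite set of reals independent of $\zeta$, and
\begin{itemize}
\item[(a)] $|a_k(z)|\le1$ and $|a_k(z;\zeta)-a_k(z;\zeta')|\le\sum_{j<k}|\zeta_j-\zeta_j'|$ for $\re z\le1$;
\item[(b)] $\big|\sum_ke^{\lambda_k(1-z)}a_k(z)\zeta_k\big|\le1+\sum_k|\zeta_k|^2$ for $\re z=1$;
\item[(c)] $|1-a_k(\theta)|\lesssim\sum_{j<k}|\zeta_j|^2$, with a constant depending only on $\kappa$ and $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\C\oplus V$ define $R_k(a,b)=(-\langle b,\zeta_k\rangle,a\zeta_k)$. This operator is skew-Hermitian, has norm $|\zeta_k|$, and is real-linear in $\zeta_k$. So $U_k=\exp R_k$ is unitary, is a $1$-Lipschitz function of $\zeta_k$, and satisfies
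\[
\|U_k-I\|\le|\zeta_k|,\qquad\|U_k-I-R_k\|\le|\zeta_k|^2/2 .
\]
Put $\lambda_{l+1}=\lambda_l+\kappa$ and $\Delta_k(z)(a,b)=(a,e^{-(\lambda_{k+1}-\lambda_k)(1-z)}b)$. Define
\[
(a_1,b_1)=(1,0),\qquad(a_{k+1},b_{k+1})=\Delta_k(z)\,U_k\,(a_k,b_k).
\]
The functions $a_k$ have the required form. For $\re z\le1$ all the factors are contractions, so $|a_k|^2+|b_k|^2\le1$ and (a) follows.

Let $\re z=1$ and $e_k=e^{\lambda_k(1-z)}$. Then $|e_k|=1$ and
\[
|e_{k+1}b_{k+1}-e_kb_k-e_ka_k\zeta_k|\le|\zeta_k|^2/2 .
\]
Summing over $k$ gives (b). At $z=\theta$ we have
\[
|b_{j+1}|\le e^{-\kappa(1-\theta)}(|b_j|+|\zeta_j|),\qquad|a_{j+1}-a_j|\le|\zeta_j||b_j|+|\zeta_j|^2/2 .
\]
The first inequality yields $\sum_{j<k}|b_j|^2\lesssim\sum_{j<k}|\zeta_j|^2$, and the second then gives (c).
\end{proof}

From now on $P$ is a Calder\'on--Zygmund projection on a space $X$ satisfying \eqref{reg}. Let $M$ be the uncentered maximal operator over open balls. It has weak type $(1,1)$ and is bounded on $L^2$ and on $L^{2,\infty}$. The functions $Mg$ are lower semicontinuous.

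Every open set $\Omega\ne X$ has an at most countable \emph{Whitney partition} $\mathcal W(\Omega)$ into Borel sets $S$ such that
\[
\tfrac1{10}B_S\subset S\subset B_S=B(x_S,r_S),\qquad r_S=\tfrac1{10}\dist(x_S,X\setminus\Omega).
\]
To obtain it, take a maximal disjoint family of balls $B(x,\dist(x,X\setminus\Omega)/100)$, $x\in\Omega$; their tenfold dilates cover $\Omega$. We have $|S|\approx|B_S|$ and $10B_S\subset\Omega$, while $11B_S\not\subset\Omega$.

If $g\in L^2$ vanishes on an open set, then on that set we always use the continuous version of $Pg$ given by the kernel. The following estimates are standard, and we include their proofs.

\begin{lemma}\label{L3}
Let $B=B(x_0,r)$ and $g\in L^2$.
\begin{itemize}
\item[(a)] If $g=0$ on $2B$, then for $x\in B$,
\[
|Pg(x)-Pg(x_0)|\lesssim(\rho(x,x_0)/r)^\gamma\inf_BMg .
\]
\item[(b)] If $|g|\le\chi_B$ and $\int g=0$, then $|Pg(x)|\lesssim(r/\rho(x,x_0))^{\nu+\gamma}$ outside $2B$, and $\|Pg\|_1\lesssim|B|$.
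\item[(c)] Let $w\ge0$ be integrable, and let $Mw\le\lambda$ outside an open set $\Omega\ne X$. If $g=0$ on $\Omega$, then $\int|Pg|^2w\lesssim\lambda\|g\|_2^2$.
\item[(d)] If $M\psi\le\lambda$ at some point of $B$, then $|B\cap\{M\psi>\lambda'\}|\lesssim(\lambda/\lambda')|B|$ for all $\lambda'>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by integrating the smoothness estimate for $K$ over the annuli $2^{l+1}B\setminus2^lB$, $l\ge1$. In (b), subtract $K(x,x_0)$ from the kernel to get the pointwise bound, and use the $L^2$ estimate on $2B$.

(c) Outside $\Omega$ we have $w\le\lambda$ a.e., so the $L^2$ estimate applies there. Let $S\in\mathcal W(\Omega)$. Then $\int_Sw\le\lambda|11B_S|\lesssim\lambda|S|$. By (a), $|Pg(x)|\lesssim|Pg(y)|+Mg(y)$ for $x,y\in S$. Hence $\int_S|Pg|^2w\lesssim\lambda\int_S(|Pg|^2+(Mg)^2)$. Now sum over $S$.

(d) A ball which meets $B$ is either contained in $3B$, or its triple contains $B$. In the second case the average of $|\psi|$ over it is at most $c\lambda$ for a constant $c$. So for $\lambda'>c\lambda$ the set in question lies in $\{M(\psi\chi_{3B})>\lambda'\}$. Apply the weak type estimate and $\int_{3B}|\psi|\le\lambda|3B|$. For $\lambda'\le c\lambda$ there is nothing to prove.
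\end{proof}

We also need a form of the $J$-method description of $L^{p,s}$.

\begin{lemma}\label{L4}
Let $\kappa_1,\kappa_2>0$, and let $u_k$, $k\in\mathbb Z$, be a finite family with $\|u_k\|_1\le\kappa_12^{-k}\beta_k$ and $\|u_k\|_\infty\le\kappa_2\beta_k$. Then
\[
\Big\|\sum_ku_k\Big\|_{p,s}\lesssim\kappa_1^{1/p}\kappa_2^{1-1/p}\,\|(2^{-k/p}\beta_k)\|_{\ell^s}.
\]
\end{lemma}

\begin{proof}
Put $u=\sum u_k$. For $t=2^{-j}\kappa_1/\kappa_2$ we have $u^{**}(t)\le\kappa_2\sum_k\beta_k\min(2^{j-k},1)$. Thus
\[
t^{1/p}u^{**}(t)\le\kappa_1^{1/p}\kappa_2^{1-1/p}\sum_k2^{(k-j)/p}\min(2^{j-k},1)\,2^{-k/p}\beta_k .
\]
Take the $\ell^s$ norm in $j$ and apply Young's inequality.
\end{proof}

\section{Complex method}

We first construct an analytic family whose values on the line $\re z=1$ are controlled on average against one prescribed weight. A minimax argument will then remove the weight. A \emph{simple function} takes finitely many values and vanishes outside a set of finite measure.

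\begin{theorem}\label{T2}
For every $\delta>0$ there is a constant $C_\delta$ with the following property. Let $h$ be a simple function with $\|h\|_{p,s}\le1$. Then there are a finite set $\Lambda\subset\R$ and a number $C_h$ such that, for every $\omega\ge0$ with $\int\omega=1$, some function
\[
H(z)=\sum_{\lambda\in\Lambda}e^{\lambda(1-z)}H_\lambda,\qquad\|H_\lambda\|_2\le C_h,
\]
satisfies
\[
\|h-H(\theta)\|_{p,s}\le\delta,\qquad\sup_{t\in\R}\|PH(it)\|_q\le C_\delta,\qquad\int\sup_{t\in\R}|PH(1+it)|\,\omega\le C_\delta .
\]
\end{theorem}

\begin{proof}
We may assume that $h\ne0$. No implicit constant below depends on $h$ or $\omega$.

\smallskip
\emph{Step 1. Levels and frequencies.} For $k\in\mathbb Z$ put
\[
F_k=\{h^*(2^{-k})<|h|\le h^*(2^{-k-1})\}.
\]
These sets are disjoint, they cover $\{h\neq0\}$ up to a null set, and $|F_k|\le2^{-k}$. The set $\mathcal I=\{k:|F_k|>0\}$ is finite. Define
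\[
\tau_k=\sup_{j\in\mathbb Z}2^{-|k-j|/(ps)}\,2^{-j/p}h^*(2^{-j-1}),\qquad\beta_k=2^{k/p}\tau_k .
\]
Then
\begin{equation}\label{tau}
\sum_k\tau_k^s\lesssim1,\qquad|h|\le\beta_k\ \text{ on }F_k,\qquad2^{-1/(ps)}\le\frac{\tau_{k+1}}{\tau_k}\le2^{1/(ps)}.
\end{equation}
Define $\lambda_k\in\R$ by $e^{\lambda_k(1-\theta)}=2^{k/p}\tau_k^{1-s/2}$. Since $|1-s/2|\le s/2$, we get from \eqref{tau} and \eqref{par} that
\begin{equation}\label{freq}
\lambda_{k+1}-\lambda_k\ge\frac{\ln2}{2q},\qquad\tau_k^{s/2}e^{\lambda_k(1-\theta)}=\beta_k,\qquad\tau_k^{s/2}e^{\lambda_k}=2^{k/q}\tau_k^{s/q}.
\end{equation}
The last identity is where the value of $s$ is used.

Now we bring in the weight. Put
\[
w=\omega+\sum_k2^k\tau_k^s\chi_{F_k},\qquad\psi=(Mw)^{1/2}+\sum_k2^{k/2}\chi_{F_k},
\]
and $\Omega_k=\{M\psi>2^{k/2}\}$. We have $\|w\|_1\lesssim1$, so $\psi$ and $M\psi$ have bounded norms in $L^{2,\infty}$. Moreover, $M\psi\ge\psi$ a.e., and $M\psi\ge(Mw)^{1/2}$ everywhere by lower semicontinuity. Thus the decreasing open sets $\Omega_k$ satisfy
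\begin{equation}\label{omega}
|\Omega_k|\lesssim2^{-k},\qquad F_k\subset\Omega_{k-1}\ \text{a.e.},\qquad Mw\le2^k\ \text{ outside }\Omega_k .
\end{equation}
In particular $\Omega_k\ne X$. By Lemma \ref{L3}(d), every ball $B\not\subset\Omega_j$ satisfies
\begin{equation}\label{dens}
|B\cap\Omega_k|\lesssim2^{(j-k)/2}|B| .
\end{equation}

\smallskip
\emph{Step 2. Atoms.} Let $L\ge2$ be a large integer. For $k\in\mathcal I$ put
\[
\mathcal S_k=\mathcal W(\Omega_{k-L}),\qquad h_k=\beta_k^{-1}h\,\chi_{F_k\setminus\Omega_{k+L}} .
\]
The families $\mathcal S_k$ are treated as disjoint index sets. For $S\in\mathcal S_k$, \eqref{dens} applied to $11B_S$ gives $|S\cap\Omega_{k-1}|\lesssim2^{-L/2}|S|$. We take $L$ so large that this measure is at most $|S|/2$. Define
\[
c_S=\frac1{|S\setminus\Omega_{k-1}|}\int_Sh_k,\qquad g_S=h_k\chi_S-c_S\chi_{S\setminus\Omega_{k-1}},\qquad g_k=\sum_{S\in\mathcal S_k}g_S .
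\]
Since $|h_k|\le\chi_{\Omega_{k-1}}$, we have $|c_S|\le1$ and $|c_S|\lesssim2^{-L/2}$. Also,
\begin{equation}\label{atom}
|g_S|\le\chi_{S\setminus\Omega_{k+L}},\qquad\int g_S=0,\qquad\|g_S\|_1\le2|S\cap F_k| .
\end{equation}
Furthermore,
\[
h-\sum_k\beta_kg_k=\sum_kh\,\chi_{F_k\cap\Omega_{k+L}}+\sum_k\beta_k\sum_{S\in\mathcal S_k}c_S\chi_{S\setminus\Omega_{k-1}} .
\]
Lemma \ref{L4} applies to the first sum with $\kappa_1\approx2^{-L}$ and $\kappa_2=1$. It applies to the second with $\kappa_1=1$ and $\kappa_2\approx2^{-L/2}$. Hence we can fix $L$, independently of $h$ and $\omega$, so that
\begin{equation}\label{err1}
\Big\|h-\sum_k\beta_kg_k\Big\|_{p,s}\le\delta/2 .
\end{equation}
From now on implicit constants may depend on $L$.

Split $\mathcal I$ into its $2L$ residue classes modulo $2L$, and fix one class $\mathcal J$. In Steps 3--5 the indices $j,k$ belong to $\mathcal J$. Thus $j<k$ implies $\Omega_{k-L}\subset\Omega_{j+L}$.

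\smallskip
\emph{Step 3. Oscillation of the earlier levels.} Put $\xi_j=Pg_j$. Lemma \ref{L3}(c), with $\Omega=\Omega_{j+L}$, shows that for every measurable set $F$,
\begin{equation}\label{two}
\int|P(g_j\chi_F)|^2w\lesssim2^j|F\cap\Omega_{j-L}| .
\end{equation}
In particular,
\begin{equation}\label{two2}
\int|\xi_j|^2w\lesssim1,\qquad\int|Pg_S|^2w\lesssim2^k|S|\quad(S\in\mathcal S_k).
\end{equation}

Let $j<k$, $S\in\mathcal S_k$ and $R=\dist(x_S,X\setminus\Omega_{j+L})\ge10r_S$. The ball $B(x_S,2R)$ is not contained in $\Omega_{j+L}$, and it contains $B_S\subset\Omega_{k-L}$. So \eqref{dens} and \eqref{reg} give
\begin{equation}\label{ratio}
r_S/R\lesssim2^{-(k-j)/(2\nu)} .
\end{equation}
Since $|g_j|\le1$ and $g_j=0$ on $B(x_S,R)$, Lemma \ref{L3}(a) gives
\begin{equation}\label{smooth}
|\xi_j(x)-\xi_j(x_S)|\lesssim(\rho(x,x_S)/R)^\gamma\qquad\text{if }\rho(x,x_S)<R/2 .
\end{equation}
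We claim that, with $\eta=\gamma/(4\nu)$,
\begin{equation}\label{key}
\sum_{S\in\mathcal S_k}\int|Pg_S(x)|\,|\xi_j(x)-\xi_j(x_S)|\,w(x)\,dx\lesssim2^{-\eta(k-j)} .
\end{equation}

Fix $S$. Let $B_l=2^lB_S$ for $l\ge1$, and let $B_0=\emptyset$. For $l\ge1$ the ball $11B_l$ contains a point where $Mw\le2^{k-L}$, so $\int_{B_l}w\lesssim2^k|B_l|$. Using \eqref{two2} for $l=1$ and Lemma \ref{L3}(b) for $l\ge2$, we obtain
\begin{equation}\label{ann1}
\int_{B_l\setminus B_{l-1}}|Pg_S|^2w\lesssim2^{-2l(\nu+\gamma)}\,2^k|B_l| .
\end{equation}
We also have
\begin{equation}\label{ann2}
\int_{B_l}|\xi_j-\xi_j(x_S)|^2w\lesssim l^2\,(2^lr_S/R)^\gamma\,2^k|B_l| .
\end{equation}
If $2^lr_S\le R/2$, this follows from \eqref{smooth}. Otherwise write $g_j=g'+g''$ with $g'=g_j\chi_{2B_l}$. Then $\int|Pg'|^2w\lesssim2^j|B_l|$ by \eqref{two}. Next, $|Pg'(x_S)|\lesssim l$ by the size estimate for $K$, because $g'=0$ on $B_S$. Finally, $|Pg''-Pg''(x_S)|\lesssim1$ on $B_l$ by Lemma \ref{L3}(a). These three bounds prove \eqref{ann2}.

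By the Cauchy--Schwarz inequality on each set $B_l\setminus B_{l-1}$, the term of \eqref{key} belonging to $S$ is
\[
\lesssim\sum_{l\ge1}l\,2^{-l\gamma/2}(r_S/R)^{\gamma/2}\,2^k|S|\lesssim2^{-\eta(k-j)}\,2^k|S|,
\]
where we used \eqref{ratio}. Since $\sum_S|S|=|\Omega_{k-L}|\lesssim2^{-k}$, the claim follows.

\smallskip
\emph{Step 4. The analytic family and its boundary values.} Let $0<\varepsilon<1$, and put
\[
\alpha_k=\varepsilon\tau_k^{s/2},\qquad\Sigma(x)=\sum_k\alpha_k^2|\xi_k(x)|^2 .
\]
By \eqref{tau} and \eqref{two2},
\begin{equation}\label{sig}
\sum_k\alpha_k^2\lesssim\varepsilon^2,\qquad\int\Sigma\,w\lesssim\varepsilon^2 .
\end{equation}
Apply Lemma \ref{L2} to the frequencies $(\lambda_k)_{k\in\mathcal J}$ and the vectors $\zeta_k=\alpha_k\xi_k(x)$. Denote the resulting multipliers by $a_k(z,x)$. For $S\in\mathcal S_k$ put $a_S(z)=a_k(z,x_S)$. This is well defined, because $a_k$ involves only the $\xi_j$ with $j<k$, and these are continuous near $x_S$. Define
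\[
H_{\mathcal J}(z)=\sum_{k}\tau_k^{s/2}e^{\lambda_k(1-z)}\sum_{S\in\mathcal S_k}a_S(z)\,g_S .
\]
The frequencies of $H_{\mathcal J}$ lie in a finite set which does not depend on $\omega$. The coefficients of $a_S$ are mean values over the line $\re z=1$, so they are bounded by $1$. As $\|g_k\|_2^2\lesssim2^{-k}$, the coefficients of $H_{\mathcal J}$ are bounded in $L^2$ independently of $\omega$.

On the line $\re z=0$, Lemma \ref{L2}(a), \eqref{freq} and \eqref{atom} give
\[
|H_{\mathcal J}(it)|\le\sum_k2^{k/q}\tau_k^{s/q}\chi_{\Omega_{k-L}\setminus\Omega_{k+L}} .
\]
The sets on the right are disjoint, so $\|H_{\mathcal J}(it)\|_q^q\lesssim\sum_k\tau_k^s\lesssim1$. For $q>1$ this yields
\begin{equation}\label{left}
\|PH_{\mathcal J}(it)\|_q\lesssim1 .
\end{equation}
For $q=1$, Lemma \ref{L3}(b) bounds the left side of \eqref{left} by a multiple of $\sum_k2^k\tau_k^s\sum_{S\in\mathcal S_k}|S|\lesssim1$. So \eqref{left} holds in this case as well.

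On the line $\re z=1$ we use $\xi_k=\sum_{S\in\mathcal S_k}Pg_S$. This series converges absolutely a.e., by Lemma \ref{L3}(b). We get
\begin{multline*}
\varepsilon\,PH_{\mathcal J}(z)(x)=\sum_ke^{\lambda_k(1-z)}a_k(z,x)\,\alpha_k\xi_k(x)\\
+\sum_k\alpha_ke^{\lambda_k(1-z)}\sum_{S\in\mathcal S_k}\big(a_S(z)-a_k(z,x)\big)Pg_S(x).
\end{multline*}
Estimate the first sum by Lemma \ref{L2}(b) and the second by Lemma \ref{L2}(a). The resulting bound does not depend on $z$. Hence, for a.e.\ $x$,
\begin{multline*}
\varepsilon\sup_t|PH_{\mathcal J}(1+it)(x)|\le1+\Sigma(x)\\
+\sum_{j<k}\alpha_j\alpha_k\sum_{S\in\mathcal S_k}|Pg_S(x)|\,|\xi_j(x)-\xi_j(x_S)| .
\end{multline*}
Integrate against $\omega\le w$. We use \eqref{key}, \eqref{sig} and the inequality $\sum_{j<k}2^{-\eta(k-j)}\alpha_j\alpha_k\lesssim\sum_k\alpha_k^2$ to obtain
\begin{equation}\label{right}
\int\sup_t|PH_{\mathcal J}(1+it)|\,\omega\lesssim1/\varepsilon .
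\end{equation}

\smallskip
\emph{Step 5. The value at $\theta$.} By \eqref{freq},
\[
\sum_k\beta_kg_k-H_{\mathcal J}(\theta)=\sum_ku_k,\qquad u_k=\beta_k\sum_{S\in\mathcal S_k}(1-a_S(\theta))\,g_S .
\]
By \eqref{atom}, $\|u_k\|_\infty\le2\beta_k$ and $\|u_k\|_1\le4\cdot2^{-k}\beta_k$. For a.e.\ $y\in S\in\mathcal S_k$, Lemma \ref{L2}(a),(c) together with \eqref{ratio} and \eqref{smooth} gives
\[
|1-a_S(\theta)|\le|1-a_k(\theta,y)|+\sum_{j<k}\alpha_j|\xi_j(y)-\xi_j(x_S)|\lesssim\Sigma(y)+\varepsilon .
\]
Integrate this over $S\cap F_k$ and use the last estimate in \eqref{atom}. This yields
\[
\|u_k\|_1\lesssim(m_k+\varepsilon)\,2^{-k}\beta_k,\qquad\text{where }m_k=2^k\int_{F_k}\Sigma .
\]
By the definition of $w$ and \eqref{sig}, $\sum_k\tau_k^sm_k\le\int\Sigma w\lesssim\varepsilon^2$. Hence the sum of $\tau_k^s$ over the indices with $m_k>\varepsilon$ is $\lesssim\varepsilon$. Apply Lemma \ref{L4} to these indices with $\kappa_1=4$, and to the others with $\kappa_1\approx\varepsilon$. In both cases $\kappa_2=2$. The result is
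\[
\Big\|\sum_ku_k\Big\|_{p,s}\lesssim\varepsilon^{1/s}+\varepsilon^{1/p}.
\]
Fix $\varepsilon$, independently of $h$ and $\omega$, so that this norm is at most $\delta/(4L)$.

Let $H$ be the sum of the functions $H_{\mathcal J}$ over the $2L$ classes. Then \eqref{err1} gives $\|h-H(\theta)\|_{p,s}\le\delta$. The other two estimates follow from \eqref{left} and \eqref{right}.
\end{proof}

\begin{theorem}\label{T3}
Let $P$ be a Calder\'on--Zygmund projection on a space satisfying \eqref{reg}, and let $q,\theta,p,s$ be as in \eqref{par}. Then
\[
N_{p,s}\hookrightarrow[N_q,N_\infty]_\theta .
\]
\end{theorem}

\begin{proof}
Choose $\delta>0$ with $\delta\|P\|_{L^{p,s}\to L^{p,s}}\le1/4$. Let $f\in N_{p,s}$ with $\|f\|_{p,s}\le1$. Since $f=Pf$, there is a simple function $h$ with $\|h\|_{p,s}\le1$ and $\|f-Ph\|_{p,s}\le1/4$. Take $\Lambda$ and $C_h$ from Theorem \ref{T2}.

Let $\mathcal K$ be the set of functions $G(z)=\sum_{\lambda\in\Lambda}e^{\lambda(1-z)}G_\lambda$ with $G_\lambda\in N$ such that
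\[
\|G_\lambda\|_2\le\|P\|_{L^2\to L^2}C_h,\qquad\|f-G(\theta)\|_{p,s}\le\tfrac12,\qquad\sup_t\|G(it)\|_q\le C_\delta .
\]
As a subset of the Hilbert space $N^\Lambda$, it is convex and bounded. It is closed by Fatou's lemma, and therefore weakly compact. Let $\mathcal P$ be the convex set of all $0\le\omega\in L^1\cap L^2$ with $\int\omega=1$. The function
\[
\Phi(G,\omega)=\int\sup_t|G(1+it)|\,\omega
\]
is affine in $\omega$. It is convex and norm continuous in $G$, hence weakly lower semicontinuous.

Theorem \ref{T2}, with $G=PH$, shows that $\min_{G\in\mathcal K}\Phi(G,\omega)\le C_\delta$ for every $\omega\in\mathcal P$. By the minimax theorem \cite{Fa53}, a single $G\in\mathcal K$ satisfies $\Phi(G,\omega)\le C_\delta$ for all $\omega\in\mathcal P$. This means that
\[
\sup_t|G(1+it)|\le C_\delta\qquad\text{a.e.}
\]
Each $G_\lambda$ is a mean value of $e^{-\lambda(1-z)}G(z)$ over either boundary line. So $G_\lambda\in N\cap L^q\cap L^\infty$. Consequently $e^{(z-\theta)^2}G(z)$ belongs to Calder\'on's class $\mathcal F(N_q,N_\infty)$. The element $f_1=G(\theta)\in N_{p,s}$ therefore satisfies
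\[
\|f_1\|_{[N_q,N_\infty]_\theta}\le eC_\delta,\qquad\|f-f_1\|_{p,s}\le\tfrac12 .
\]

Repeat the argument with $2(f-f_1)$ in place of $f$, and continue. We obtain a series which converges to $f$ in $L^{p,s}$ and converges absolutely in $[N_q,N_\infty]_\theta$. Both spaces embed in $L^1+L^\infty$, so the two sums agree. Thus $\|f\|_{[N_q,N_\infty]_\theta}\le2eC_\delta$.
\end{proof}

\begin{theorem}\label{T4}
In each of the cases {\rm(S), (D), (H)} the following conditions on a symmetric space $E$ are equivalent:
\begin{itemize}
\item[(i)] $E\hookrightarrow L^{p,s}$, where $1/s=1/p+\theta/2$;
\item[(ii)] $\A E\hookrightarrow[\A^q,\A^\infty]_\theta$;
\item[(iii)] $\A E\hookrightarrow[\A^q,\A^\infty]^\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Corollary \ref{C1}. For the remaining implication, by Theorem \ref{T3} it suffices to find a Calder\'on--Zygmund projection with
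\begin{equation}\label{incl}
N_q\subset J\A^q,\qquad N_\infty\subset J\A^\infty,\qquad J\A L^{p,s}\subset N_{p,s}.
\end{equation}
In each case $P$ will be the orthogonal projection onto $N=J\A^2$. The first two inclusions then hold because $J\A^r$ is closed in $L^r$.

(S) Here $P$ is the Fourier multiplier with matrix symbol $v(\xi)v(\xi)^*/|v(\xi)|^2$, where $v(\xi)=((2\pi i\xi)^\alpha)_{|\alpha|\le m}$. The derivatives of order $l$ of this symbol are $O((1+|\xi|)^{-l})$. So its kernel satisfies the required estimates with $\nu=d$ and $\gamma=1$ \cite[Chapter VI, \S4]{St93}. The identity $PJg=Jg$ holds for $g\in C_c^\infty$, and these functions are dense in $W^mL^{p,s}$. This gives the last inclusion in \eqref{incl}.

(D) Now $P$ is the Leray projection, with symbol $I-\xi\xi^{T}/|\xi|^2$, and the same reference applies. If $g\in L^{p,s}$ is divergence-free, then the Fourier transform of $g-Pg$ is supported at the origin. Thus $g-Pg$ is a polynomial belonging to $L^{p,s}$, and $g=Pg$.

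(H) Here $P$ is the Szeg\H o projection, with kernel $(1-\langle x,y\rangle)^{-n}$. It fixes every function in $\A L^{p,s}$. For the metric $\rho(x,y)=|1-\langle x,y\rangle|^{1/2}$ on $\Sph$, the kernel satisfies the required estimates with $\nu=2n$ and $\gamma=1$, and \eqref{reg} holds for $r\le\sqrt2$ \cite[Sections 5.1 and 6.1]{Ru80}.

To have \eqref{reg} for all $r$, let $X$ be the disjoint union of $\Sph$ and $\R^{2n}$, with their own metrics and measures. Put $\rho(x,y)=2+|y|$ for $x\in\Sph$ and $y\in\R^{2n}$. This is a metric, and \eqref{reg} holds on $X$. Extend $P$ and its kernel by zero. If $y\in\Sph$ and $2\rho(x,x')\le\rho(x,y)$, then $x$ and $x'$ lie in the same part of $X$. So the kernel estimates persist, and \eqref{incl} holds for functions extended by zero.
\end{proof}

\begin{example}
Take $q=1$, $d\ge2$ and $1<p<\infty$. Then
\[
W^mL^{p,s}\hookrightarrow[W^{m,1},W^{m,\infty}]_{1-1/p},\qquad s=\frac{2p}{p+1},
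\]
and no larger second index is possible. For instance, $[H^1,H^\infty]_{1/2}$ in the ball of $\C^2$ contains all $H^1$ functions with boundary values in $L^{2,r}$ if and only if $r\le4/3$.
\end{example}

\section{Additional remarks}

Theorem \ref{T4} identifies the largest space $\A E$ inside the complex interpolation space. It does not describe that space completely. In fact, no condition on the rearrangement of $Jg$ of the form $Jg\in E$ can do so.

\begin{corollary}\label{C2}
In each of the cases {\rm(S), (D), (H)}, the space $[\A^q,\A^\infty]_\theta$ is different from $\A E$ for every symmetric space $E$.
\end{corollary}

\begin{proof}
By Theorem \ref{T4} it is enough to show that $[\A^q,\A^\infty]_\theta$ does not embed in $\A L^{p,s}$.

In cases (S) and (D), translate the functions $f_k$ of Theorem \ref{T1} so that their supports are far apart. Each $|Jf_k|$ is bounded by a constant, is supported in a set of measure $\lesssim t_k$, and is at least $1$ on a set of measure $t_k$. Put $g=\sum a_kf_k$ for a finitely supported $a$. Interpolating the map $a\mapsto g$ gives
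\[
\|g\|_{[\A^q,\A^\infty]_\theta}\lesssim\|(t_k^{1/p}a_k)\|_{\ell^p},\qquad\text{while}\qquad\|g\|_{\A L^{p,s}}\gtrsim\|(t_k^{1/p}a_k)\|_{\ell^s}.
\]
Since $s<p$, there is no embedding.

In case (H) consider the zero-free function
\[
\phi(x)=(1-x_1)^{-n}\Big(\log\frac{e^2}{1-x_1}\Big)^{-p/s}
\]
on the ball. It has a holomorphic logarithm with bounded imaginary part. On $\Sph$ we have $\phi^*(t)\approx t^{-1}(\log(e/t))^{-p/s}$. Hence $\phi\in H^1$ and $\phi^{1/p}\notin L^{p,s}$. Let $\phi_r(x)=\phi(rx)$ for $r<1$. The families $e^{(z-\theta)^2}\phi_r^{(1-z)/q}$ show that the functions $\phi_r^{1/p}$ are bounded in $[\A^q,\A^\infty]_\theta$. By Fatou's lemma they are unbounded in $L^{p,s}$.
\end{proof}

\begin{remark}
By Theorem A(i), every space obtained from $(W^{m,1},W^{m,\infty})$ by the $K$-method has the form $W^mE$. So this is not a Calder\'on couple when $d\ge2$, in contrast with the Ces\`aro couples listed in \cite[Section 5]{LM16}. In the Sobolev case this conclusion and Corollary \ref{C2} are close to the negative results of \cite{Cu24}. The new content lies in Theorem \ref{T3} and in the exact threshold of Theorem \ref{T4}.
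\end{remark}

\begin{remark}
The exponent in Theorem \ref{T3} cannot be improved for the class of all Calder\'on--Zygmund projections, but it can for particular ones. The identity is one example. The Riesz projection in one variable is another, by \cite{Jo83}.
\end{remark}

We end with two questions.

\medskip
\noindent{\bf Problem 1.} Find an intrinsic norm on $[W^{m,q},W^{m,\infty}]_\theta$ for $d\ge2$.

\medskip
\noindent{\bf Problem 2.} For a Calder\'on--Zygmund projection $P$, consider the supremum of those $r\in[s,p]$ for which $P(L^{p,r})\hookrightarrow[N_q,N_\infty]_\theta$. It equals $s$ in cases (S), (D) and (H), and it equals $p$ for the Riesz projection. Can it lie strictly between $s$ and $p$?

\end{document}
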